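\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\calL}{\mathscr L}
\newcommand{\calZ}{\mathscr Z}
\newcommand{\g}{\gamma}
\newcommand{\s}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Rad}{\mathrm{Rad}}
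\newcommand{\XR}{X_{\frac12,\Rad}}
\newcommand{\Xtr}{X_{\mathrm{Tr}}}
\newcommand{\nnn}{|\!|\!|}

\begin{document}

\title[Stochastic maximal regularity without functional calculus]
{Maximal $L^p$-regularity for stochastic evolution equations
without functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stochastic evolution equation
\[
dU(t)+AU(t)\,dt=F(t,U(t))\,dt+B(t,U(t))\,dW_H(t),\qquad U(0)=u_0,
\]
has maximal $L^p$-regularity whenever the deterministic equation
$u'+Au=f$ has. Thus the bounded $H^\infty$-calculus in the theorem of
van Neerven, Veraar and Weis can be replaced by a condition which is
necessary. The state spaces are the same as in that theorem and include
$L^q$ with $q\in[2,\infty)$, for $p\in(2,\infty)$. The operator $A$ may
depend on time and chance in a progressively measurable way, and no
reference operator is needed. We determine the largest space in which the
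noise may take values, also at the endpoint $p=2$, and we show that the
smallness condition on the Lipschitz constants is sharp.

On the same spaces we characterise the maximal $L^p$-estimate for
$A^{1/2}$ applied to stochastic convolutions: it is equivalent to a single
one-sided square function estimate. An example on $\ell^q$ shows that it
does not imply deterministic maximal regularity.
\end{abstract}

\subjclass[2020]{Primary: 60H15; Secondary: 35B65, 46B09, 46B70, 47D06}
\keywords{Maximal $L^p$-regularity, stochastic evolution equations,
$R$-sectoriality, Rademacher interpolation, square function estimates}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded analytic $C_0$-semigroup $S$ on a UMD space $X$.
By a theorem of Weis \cite{We}, the problem $u'+Au=f$ has maximal
$L^p$-regularity if and only if $A$ is $R$-sectorial of angle less than
$\frac12\pi$. The stochastic theory rests on a stronger assumption.
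Extending an inequality of Krylov for the Laplacian (see \cite{Kry}),
van Neerven, Veraar and Weis \cite{NVW12a} proved the estimate
\begin{equation}\label{eq:SMR}
\Big\|t\mapsto\int_0^tA^{\frac12}S(t-s)G(s)\,dW_H(s)\Big\|_{L^p(\R_+\times\Omega;X)}
\le C\|G\|_{L^p(\R_+\times\Omega;\g(H,X))}
\end{equation}
for $p>2$ and $X=L^q$ with $q\in[2,\infty)$, assuming that $A$ has a bounded
$H^\infty$-calculus of angle less than $\frac12\pi$. In
\cite[Theorem 4.5]{NVW12b} they used the same assumption to solve
\begin{equation}\tag{SE}\label{SE}
\left\{\begin{aligned}
dU(t)+AU(t)\,dt&=F(t,U(t))\,dt+B(t,U(t))\,dW_H(t),\qquad t\in[0,T],\\
U(0)&=u_0,
\end{aligned}\right.
\end{equation}
in $L^p(0,T;X_1)\cap C([0,T];X_{1-\frac1p,p})$. Here $X_0=X$ and
$X_1=\Dom(A)$, and $F:X_1\to X_0$ and $B:X_1\to\g(H,X_{\frac12})$ have small
Lipschitz constants, where $X_{\frac12}=[X_0,X_1]_{\frac12}$. The space $X$
may be any UMD space with type $2$ on which a certain family of stochastic
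averaging operators is $R$-bounded. Following \cite{LNVW} we call this
property $(S_p)$.

This theorem has since been developed in several directions. Portal and
Veraar \cite{PV} admitted weights in time and progressively measurable
operators $A(t,\omega)$ with deterministic maximal regularity. Their method
requires a time-independent reference operator with domain $X_1$ for which
stochastic maximal regularity is already available, and this is supplied by
the $H^\infty$-calculus. Agresti and Veraar \cite{AV22,AV25} built a theory of
nonlinear equations in critical spaces which takes stochastic maximal
regularity as its hypothesis. Permanence properties of \eqref{eq:SMR} were
found in \cite{AV20,LV}. Results without a functional calculus are known
in the real interpolation scale \cite{Brz,DL,LV}, but outside Hilbert spaces
they do not in general reach $X_{\frac12}$. Recently Lorist, van Neerven,
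Veraar and Weis \cite{LNVW} proved that $(S_p)$ cannot be omitted. They also
point out \cite[Section 2.2]{LNVW} that no operator-theoretic characterisation
of stochastic maximal regularity is known.

The purpose of this paper is to find the exact condition on $A$, both for
\eqref{SE} and for \eqref{eq:SMR}. Our main result, Theorem \ref{thm:main},
states that on spaces with $(S_p)$ \emph{the conclusions of
{\rm\cite[Theorem 4.5]{NVW12b}} hold if and only if $A$ has deterministic maximal
$L^p$-regularity}. For a fixed operator this means that a translate of $A$ is
$R$-sectorial of angle less than $\frac12\pi$. The theorem also covers
progressively measurable operators and power weights, and it yields the
space-time regularity $H^{\theta,p}(0,T;X_{1-\theta})$ for all $\theta<\frac12$.
In Theorem \ref{thm:B0} we allow a linear term of any size in the noise.

The estimate \eqref{eq:SMR} is a different matter, because
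$\Dom(A^{\frac12})$ and $X_{\frac12}$ need not agree. We prove in Theorem
\ref{thm:char} that on spaces with $(S_p)$ it is equivalent to a one-sided
square function estimate, which on $L^q$ reads
\[
\Big\|\Big(\int_0^\infty|A^{\frac12}S(t)x|^2\,dt\Big)^{\frac12}\Big\|_{L^q}
\le C\|x\|_{L^q}.
\]
The necessity of this estimate is due to Agresti and Veraar \cite{AV20}. For
the sufficiency we need neither the dual estimate nor $R$-sectoriality.

The idea behind Theorem \ref{thm:main} is as follows. As in \cite{PV}, where
the device is traced to work of Krylov and of Kim and Lee, one removes the
noise $g\,dW_H$ by subtracting a regular It\^o process with diffusion
coefficient $g$. We construct such a process from the couple $(X_0,X_1)$
alone. Interpolation provides a decomposition $g=\sum_kg_k$, and we let $g_k$
drive an Ornstein--Uhlenbeck process with the scalar rate $2^k$. The
decomposition need not be unconditional, which is what a functional calculus
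would ensure. However, the $k$-th process depends mainly on the noise at
distance about $2^{-k}$ in the past. These time intervals are disjoint, and so
the Brownian motion itself provides the missing random signs.

\subsection{Sharpness}
The hypothesis on $A$ in Theorem \ref{thm:main} is necessary. Concerning the
other hypotheses we have the following.

\subsubsection{The noise}
The space $X_{\frac12}$ may be replaced by the Rademacher interpolation space
$\XR$, which contains it and can be strictly larger. No space larger than
$\XR$ is possible. For $p=2$ the largest space is $X_{\frac12,2}$, and here
$(S_2)$ is not needed (Proposition \ref{prop:largest}).

\subsubsection{The Lipschitz constants}
The smallness condition $K^*L_F+K^\diamond L_B<1$ is that of \cite{NVW12b}.
Subsection \ref{ss:small} shows that the theorem fails arbitrarily close to
every point on the boundary line of this region.

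\subsubsection{The state space}
For $X_{\frac12}$-valued noise, $(S_p)$ cannot be dropped, by
\cite[Theorem 3.7]{LNVW}. Without it our theorem still holds for
$X_{\frac12,2}$-valued noise. We do not determine the best noise space when
$p>2$ and $(S_p)$ fails.

\section{Preliminaries}

We work on a probability space $(\Omega,\mathscr A,\mathbb P)$ with a
filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions. Banach spaces are
complex, $H\neq\{0\}$ is a real Hilbert space, and $W_H$ is a cylindrical
Brownian motion in $H$ with respect to this filtration. We fix
\[
T\in(0,\infty),\qquad p\in[2,\infty),\qquad
\kappa\in[0,\tfrac p2-1)\cup\{0\},\qquad w(t)=|t|^\kappa .
\]
By H\"older's inequality, $L^p(0,T,w)\embed L^2(0,T)$. We write $\LL(X)$ for the
space of strongly progressively measurable processes in
$L^p(\R_+\times\Omega,w\,dt\,d\mathbb P;X)$, and $\LL_T(X)$ for its analogue on
$(0,T)$.

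\subsection{Stochastic integration}
For $\g$-radonifying operators and the geometric notions used below we refer to
\cite{HNVW2}. We abbreviate $\g(D;X)=\g(L^2(D),X)$. If $X$ is a UMD space, the
It\^o isomorphism of \cite{NVW07} states that for adapted $G$
\begin{equation}\label{eq:Ito}
\E\sup_{t\ge0}\Big\|\int_0^tG\,dW_H\Big\|^p\eqsim
\E\Big\|\int_0^\infty G\,dW_H\Big\|^p\eqsim\E\|G\|^p_{\g(L^2(\R_+;H),X)}.
\end{equation}
If $X$ has type $2$, then for every measure space $D$ and Hilbert space $\HH$
\begin{equation}\label{eq:type2}
L^2(D;\g(\HH,X))\embed\g(D;\g(\HH,X))\embed\g(L^2(D;\HH),X);
\end{equation}
see \cite[Section 2.3]{AV20}. For scalar or operator-valued kernels we put
\[
\varphi\diamond G(t)=\int_0^t\varphi(t-s)G(s)\,dW_H(s).
\]

Let $(r_k)$ be a Rademacher sequence. The space $\Rad(X)$ consists of the
sequences $(x_k)$ for which $\sum_kr_kx_k$ converges in $L^2$, with the
$L^2$-norm of the sum. We call $(\rho_k)\subseteq\HH$ a \emph{Bessel sequence}
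with bound $M$ if $\|\sum_ka_k\rho_k\|\le M\|a\|_{\ell^2}$ for all finite scalar
sequences $a$. By Schur's test this holds, with $M$ depending only on $C$, if
$|[\rho_k,\rho_l]|\le C2^{-|k-l|/2}$.

UMD spaces are $K$-convex, and in them Gaussian and Rademacher sums are
comparable. Together with the ideal property this gives the following standard
facts for a UMD space $X$ (see \cite[Chapters 7 and 9]{HNVW2}).
\begin{enumerate}
\item[(G1)] If $(\rho_k)$ is a Bessel sequence with bound $M$, then
\begin{align*}
\|(R\rho_k)\|_{\Rad(X)}&\lesssim M\|R\|_{\g(\HH,X)},\\
\Big\|\sum_k\rho_k\otimes x_k\Big\|_{\g(\HH,X)}&\lesssim M\|(x_k)\|_{\Rad(X)}.
\end{align*}
\item[(G2)] If $W:\HH\to L^2(\Omega)$ is an isonormal Gaussian process and
$\xi\in L^2(\Omega;X)$, then $h\mapsto\E(W(h)\xi)$ belongs to $\g(\HH,X)$ and has
norm $\lesssim\|\xi\|_{L^2(\Omega;X)}$.
\end{enumerate}

\subsection{$R$-boundedness}
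A family $\mathscr T$ of operators is \emph{$R$-bounded} if
$\|(T_kx_k)\|_{\Rad}\le C\|(x_k)\|_{\Rad}$ for all finite sequences $(x_k)$ and all
$T_k\in\mathscr T$. Let
\[
J(\delta)G=(\delta^{-\frac12}\one_{(0,\delta]})\diamond G,\qquad\delta>0.
\]
A UMD space $X$ with type $2$ has \emph{property $(S_p)$} if
$\{J(\delta):\delta>0\}$ is $R$-bounded from the progressively measurable
processes in $L^p(\R_+\times\Omega;\g(H,X))$ to $L^p(\R_+\times\Omega;X)$. This
is the hypothesis on the family $\mathscr J$ in \cite{NVW12b}. It is invariant
under isomorphisms. Hilbert spaces have it for $p\ge2$, and closed subspaces of
$L^q$ with $q\in[2,\infty)$ have it for $p>2$ \cite[Theorem 2.5]{NVW12b}.
Further examples are given in \cite{NVW15}.

\subsection{Interpolation spaces}\label{ss:interp}
Let $X_0$ and $X_1$ be UMD spaces with type $2$ such that $X_1\embed X_0$
densely. We write $X_\theta=[X_0,X_1]_\theta$ and
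$X_{\theta,r}=(X_0,X_1)_{\theta,r}$. For $\s=\ell^2$ or $\s=\Rad$, let $\calZ$ be
the space of sequences $(x_k)_{k\in\Z}$ in $X_1$ such that
$(2^{k(\frac12-j)}x_k)\in\s(X_j)$ for $j=0,1$, with
\[
\|(x_k)\|_{\calZ}^2=\|(2^{k/2}x_k)\|_{\s(X_0)}^2+\|(2^{-k/2}x_k)\|_{\s(X_1)}^2 .
\]
It is a closed subspace of $\s(X_0)\oplus\s(X_1)$, hence a UMD space, and the
finitely supported sequences are dense in it. The series
$\sigma((x_k)):=\sum_kx_k$ converges absolutely in $X_0$. We set
\[
Y=\sigma(\calZ),\quad\text{with the quotient norm.}
\]
For $\s=\ell^2$ this is the discrete $J$-method, so $Y=X_{\frac12,2}$. For
$\s=\Rad$ it is the Rademacher interpolation space of Kalton, Kunstmann and Weis
\cite[Section 7]{KKW}, which we denote by $\XR$. We treat two cases
simultaneously:
\begin{enumerate}
\item[(a)] $\s=\ell^2$ and $Y=X_{\frac12,2}$, with no further assumption;
\item[(b)] $\s=\Rad$ and $Y=\XR$, where $X_0$ and $X_1$ have $(S_p)$.
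\end{enumerate}
Case (b) is the one of main interest, because of the next lemma. The lemma is
known (see \cite[Section 3.4]{KLW} and \cite[Section 3]{LL}); we include the
short proof.

\begin{lemma}\label{lem:embed}
We have $X_{\frac12,2}\embed\XR$ and $X_{\frac12}\embed\XR$.
\end{lemma}

\begin{proof}
The first embedding is immediate from type $2$. For the second, write
$x=\Psi(\frac12)$ with $\Psi$ in Calder\'on's space of functions on the strip.
After multiplication by $e^{(z-1/2)^2}$ we may assume that $\Psi$ decays rapidly
and that $\|\Psi(j+i\,\cdot)\|_{L^2(\R;X_j)}\lesssim\|x\|_{X_{1/2}}$ for $j=0,1$.
By Cauchy's theorem,
\[
u(r):=\frac1{2\pi}\int_\R e^{ir\tau}\Psi(\tfrac12+i\tau)\,d\tau
=\frac{e^{r(j-\frac12)}}{2\pi}\int_\R e^{ir\tau}\Psi(j+i\tau)\,d\tau,\qquad j=0,1.
\]
Hence $u$ is continuous in $X_1$ and integrable in $X_0$, and
$x=\int_\R u\,dr$ by Fourier inversion. Let $x_k$ be the integral of $u$ over
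$D_k=(k\log2,(k+1)\log2]$. Then $x=\sum_kx_k$ and
\[
2^{k(\frac12-j)}x_k=\int_\R\Psi(j+i\tau)\rho_{j,k}(\tau)\,d\tau,\qquad
\rho_{j,k}(\tau)=\frac1{2\pi}\int_{D_k}e^{ir\tau}e^{(j-\frac12)(r-k\log2)}\,dr .
\]
By Plancherel's theorem the functions $\rho_{j,k}$, $k\in\Z$, are orthogonal and
have equal norms. Now \eqref{eq:type2} and (G1) give
$\|(x_k)\|_\calZ\lesssim\|x\|_{X_{1/2}}$.
\end{proof}

\subsection{Traces}
Put $\Xtr=X_{1-\frac{1+\kappa}p,p}$. The weighted Bessel potential space
$H^{\theta,p}(0,T,w;X)$ consists of the restrictions of the functions $u$ with
$(1-\partial_t^2)^{\theta/2}u\in L^p(\R,w;X)$. We use three known results.
\begin{enumerate}
\item[(T1)] The space $W^{1,p}(0,T,w;X_0)\cap L^p(0,T,w;X_1)$ embeds into
$C([0,T];\Xtr)$ and into $H^{\theta,p}(0,T,w;X_{1-\theta})$ for $0<\theta<1$.
Evaluation at $0$ maps it onto $\Xtr$. See \cite[Section 1.8]{Tr}, \cite{ALV} and
\cite[Section 2.3]{PV}.
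\item[(T2)] If $\frac{1+\kappa}p<\theta<1$, then
$H^{\theta,p}(0,T,w;X_{1-\theta})\cap L^p(0,T,w;X_1)$ embeds into
$C([0,T];\Xtr)$. See \cite{ALV} and \cite[Section 2.2]{AV22}.
\item[(T3)] If $X$ is a UMD space and $m\in C^\infty(\R\setminus\{0\})$ is such
that $\xi^nm^{(n)}(\xi)$ is bounded for each $n\ge0$, then $m$ is a Fourier
multiplier on $L^p(\R,w;X)$. See \cite[Section 3]{MV}.
\end{enumerate}
For $\theta\in[0,\frac12)$ we put
\[
\MM_\theta=C([0,T];\Xtr)\cap H^{\theta,p}(0,T,w;X_{1-\theta}),
\]
where for $\theta=0$ the second space is $L^p(0,T,w;X_1)$.

\section{It\^o processes with a prescribed diffusion coefficient}

No operator $A$ occurs in this section.

\subsection{Sums of stochastic convolutions}
The following lemma is the basis of all our positive results. Its point is that
there are no random signs on the left-hand side.

\begin{lemma}\label{lem:key}
Let $X$ be a UMD space with type $2$. Let $\s=\ell^2$, or let $\s=\Rad$ and assume
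that $X$ has $(S_p)$. Let $\eta\in(0,\frac12]$ and let
$\varphi_k:(0,\infty)\to\C$, $k\in\Z$, be measurable functions such that
\[
|\varphi_k(u)|\le2^{k/2}\Phi(2^ku),\qquad\Phi(u):=u^{-\frac12}\min\{u^\eta,u^{-\eta}\}.
\]
If $G_k\in\LL(\g(H,X))$ are bounded, have bounded support in time, and vanish
for all but finitely many $k$, then
\[
\Big\|\sum_k\varphi_k\diamond G_k\Big\|_{\LL(X)}\le C\|(G_k)\|_{\LL(\s(\g(H,X)))}.
\]
The constant $C$ does not depend on $(\varphi_k)$ and $(G_k)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\kappa=0$ and $\s=\Rad$.}
Let $I_n=(2^{n-1},2^n]$ and write
\[
\sum_k\varphi_k\diamond G_k=\sum_{j\in\Z}\Sigma_j,\qquad
\Sigma_j=\sum_k(\varphi_k\one_{I_{j-k}})\diamond G_k .
\]
On $I_{j-k}$ we have $|\varphi_k|\le2\cdot2^{-\eta|j|}2^{(k-j)/2}$. Fix $j$, $t$ and
signs $\varepsilon_k=\pm1$. The intervals $I_{j-k}$, $k\in\Z$, are disjoint.
Therefore the integrand of $\Sigma_j(t)$ is the product of
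\[
s\mapsto\sum_k\varepsilon_k2^{(k-j)/2}\one_{I_{j-k}}(t-s)G_k(s)
\]
and a deterministic scalar function of modulus at most $2\cdot2^{-\eta|j|}$.
We apply \eqref{eq:Ito}, the ideal property and \eqref{eq:Ito} again, and then
integrate in $t$. This gives
\[
\|\Sigma_j\|_{\LL(X)}\lesssim2^{-\eta|j|}\Big\|\sum_k\varepsilon_k
\big(J(2^{j-k})-2^{-\frac12}J(2^{j-k-1})\big)G_k\Big\|_{\LL(X)} .
\]
Now average over the signs. By $(S_p)$, the Kahane--Khintchine inequalities and
Fubini's theorem,
$\|\Sigma_j\|_{\LL(X)}\lesssim2^{-\eta|j|}\|(G_k)\|_{\LL(\Rad(\g(H,X)))}$. It
remains to sum over $j$.

\smallskip
\emph{Step 2: $\kappa=0$ and $\s=\ell^2$.}
Put $a_k=\|G_k\|^2_{\g(H,X)}$. By \eqref{eq:Ito} and \eqref{eq:type2} it suffices
to prove, for fixed $\omega$, that
\[
\Big\|\sum_k|\varphi_k|^2*a_k\Big\|_{L^{p/2}(\R_+)}\lesssim
\Big\|\sum_ka_k\Big\|_{L^{p/2}(\R_+)}.
\]
Since $\Phi^2$ is non-increasing and integrable, for $\psi\ge0$ we have
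$\int\psi\,(|\varphi_k|^2*a_k)\lesssim\int a_k\,\mathscr M\psi$, where
$\mathscr M$ is the Hardy--Littlewood maximal operator. This operator is bounded
on $L^{(p/2)'}$, as $(p/2)'\in(1,\infty]$. The estimate follows by duality.

\smallskip
\emph{Step 3: $\kappa>0$.}
We compare with the unweighted case, as is done in \cite{PS,AV20}. Let
$a=\kappa/p$, $\tilde G_k(s)=s^aG_k(s)$ and
$\zeta(s)=\|(\tilde G_k(s))\|_{\s(\g(H,X))}$. Then
$\|\tilde G_k(s)\|\le\zeta(s)$ and $\sum_k|\varphi_k(u)|\lesssim u^{-1/2}$. Consider
\begin{align*}
D(t)&:=t^a\sum_k\varphi_k\diamond G_k(t)-\sum_k\varphi_k\diamond\tilde G_k(t)\\
&\phantom{:}=\int_0^t\big((t/s)^a-1\big)\sum_k\varphi_k(t-s)\tilde G_k(s)\,dW_H(s).
\end{align*}
By \eqref{eq:Ito}, \eqref{eq:type2}, the substitution $s=tr$ and Minkowski's
inequality,
\begin{align*}
\|D\|^2_{L^p(\R_+\times\Omega;X)}
&\lesssim\Big\|t\mapsto\int_0^1\frac{(r^{-a}-1)^2}{1-r}\,\zeta(tr)^2\,dr
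\Big\|_{L^{p/2}(\R_+\times\Omega)}\\
&\le\|\zeta\|^2_{L^p(\R_+\times\Omega)}\int_0^1\frac{(r^{-a}-1)^2}{1-r}\,r^{-2/p}\,dr .
\end{align*}
The last integral is finite because $2(1+\kappa)/p<1$. Finally apply Step 1 or
Step 2 to $(\tilde G_k)$.
\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{thm:lift}
Assume case {\rm(a)} or {\rm(b)} of Subsection \ref{ss:interp}. For every
$g\in\LL_T(\g(H,Y))$ and $\lambda=2^m$, $m\in\Z$, there is $f_g\in\LL_T(X_0)$ such
that the process
\begin{equation}\label{eq:V}
V(t)=\int_0^tf_g(s)\,ds+\int_0^tg(s)\,dW_H(s)
\end{equation}
satisfies
\begin{equation}\label{eq:lift}
\lambda^{\frac12}\|V\|_{\LL_T(X_1)}+\lambda^{-\frac12}\|f_g\|_{\LL_T(X_0)}
\le C\|g\|_{\LL_T(\g(H,Y))},
\end{equation}
with $C$ independent of $g$ and $\lambda$. For $\lambda=1$ we have in addition
\begin{equation}\label{eq:lifttime}
\|V\|_{L^p(\Omega;\MM_\theta)}\le C_\theta\|g\|_{\LL_T(\g(H,Y))},
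\qquad\theta\in[0,\tfrac12).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Decomposition of $g$.}
We use the classical lifting property of Gaussian sums in $K$-convex spaces. Let
$R=\sum_{n=1}^Nh_n\otimes y_n$ with orthonormal $h_n\in H$ and $y_n\in Y$, and let
$\g_n$ be independent standard Gaussian variables. Since $\sigma:\calZ\to Y$ is a
quotient map, $\sum_n\g_ny_n=\sigma\xi$ for a $\calZ$-valued random variable $\xi$
with $\|\xi\|_{L^2}\le2\|R\|_{\g(H,Y)}$. The operator
$\tilde R=\sum_nh_n\otimes\E(\g_n\xi)$ satisfies $\sigma\tilde R=R$, and
$\|\tilde R\|_{\g(H,\calZ)}\lesssim\|R\|_{\g(H,Y)}$ by (G2).

Consequently every progressively measurable simple function with finite rank
values has a preimage under $\sigma$ in $\LL(\g(H,\calZ))$ of comparable norm.
Extend $g$ by zero and write it as an absolutely convergent series of such
functions. We obtain $G=(G_k)\in\LL(\g(H,\calZ))$ with $\sigma G=g$ and
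$\|G\|\lesssim\|g\|$, where $\|G\|$ denotes the norm in $\LL(\g(H,\calZ))$. By
Fubini's theorem we have, pointwise on $\R_+\times\Omega$,
\begin{equation}\label{eq:Gnorm}
\|G\|_{\g(H,\calZ)}^2=\sum_{j=0}^1\big\|(2^{k(\frac12-j)}G_k)\big\|^2_{\s(\g(H,X_j))}.
\end{equation}

We shall define $V$ and $f_g$ linearly in terms of $G$ and bound them by $\|G\|$.
The identity \eqref{eq:V} is preserved under limits. By density we may therefore
assume that $G$ is an adapted finite rank step process with only finitely many
non-zero components $G_k$.

\smallskip
\emph{Step 2: Proof of \eqref{eq:lift}.}
Define
\[
V_k(t)=\int_0^te^{-\lambda2^k(t-s)}G_k(s)\,dW_H(s),\qquad
V=\sum_kV_k,\qquad f_g=-\lambda\sum_k2^kV_k .
\]
Since $dV_k=-\lambda2^kV_k\,dt+G_k\,dW_H$, the identity \eqref{eq:V} holds. With
$\varphi_k(u)=2^{k/2}e^{-2^ku}$ we have
\[
\lambda^{\frac12}V=\sum_k\varphi_{k+m}\diamond(2^{-k/2}G_k),\qquad
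\lambda^{-\frac12}f_g=-\sum_k\varphi_{k+m}\diamond(2^{k/2}G_k).
\]
Shift the index by $m$ and apply Lemma \ref{lem:key} with $\eta=\frac12$, in $X_1$
to the first sum and in $X_0$ to the second. In view of \eqref{eq:Gnorm} this
proves \eqref{eq:lift}.

\smallskip
\emph{Step 3: Regularity in time.}
Let $\lambda=1$ and $\theta\in(0,\frac12)$. For $u>0$ put
\begin{align*}
\Gamma(1-\theta)h_\theta(u)&=u^{-\theta}-\int_0^ue^{-r}(u-r)^{-\theta}\,dr\\
&=u^{-\theta}e^{-u}+\int_0^ue^{-r}\big(u^{-\theta}-(u-r)^{-\theta}\big)\,dr .
\end{align*}
We use the first expression for $u\le1$. For $u\ge1$ we use the second and split
the integral at $r=u/2$. This gives $|h_\theta(u)|\lesssim u^{-\theta}(1+u)^{-1}$.
Hence $h_\theta\in L^1\cap L^2$, and $|h_\theta|\lesssim\Phi$ for
$\eta=\frac12-\theta$. The Laplace transform of $h_\theta$ is
$z^{\theta-1}(1-\frac1{1+z})=z^\theta/(1+z)$.

Let $N_k=2^{k\theta}h_\theta(2^k\cdot)\diamond G_k$, and extend $V_k$ and $N_k$ by
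zero to $t<0$. Their paths are integrable on $\R$, and by the stochastic Fubini
theorem
\[
\widehat{N_k}(\xi)=\frac{(i\xi)^\theta}{2^k+i\xi}\int_0^\infty e^{-i\xi s}G_k(s)\,dW_H(s)
=(i\xi)^\theta\,\widehat{V_k}(\xi).
\]
Thus $\sum_kN_k=\partial^\theta V$, where $\partial^\theta$ has the symbol
$(i\xi)^\theta$. The function $\Psi(z)=\sum_k2^{k(1-\theta-z)}N_k$ is bounded and
holomorphic on the strip $0\le\operatorname{Re}z\le1$, and
$\Psi(1-\theta)=\partial^\theta V$. For $j=0,1$ and $\tau\in\R$,
\[
\Psi(j+i\tau)=\sum_k\big(2^{-ik\tau}2^{k/2}h_\theta(2^k\cdot)\big)
\diamond\big(2^{k(\frac12-j)}G_k\big).
\]
Lemma \ref{lem:key} gives $\|\Psi(j+i\tau)\|_{\LL(X_j)}\lesssim\|G\|$, uniformly in
$\tau$. By complex interpolation of Bochner spaces,
$\|\partial^\theta V\|_{\LL(X_{1-\theta})}\lesssim\|G\|$. Step 2 was carried out on
$\R_+$ and gives the same bound for $V$. Applying (T3) pathwise in $X_{1-\theta}$
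to the symbol $(1+\xi^2)^{\theta/2}/(1+(i\xi)^\theta)$, we obtain
\[
\|V\|_{L^p(\Omega;H^{\theta,p}(0,T,w;X_{1-\theta}))}\lesssim\|G\|.
\]

\smallskip
\emph{Step 4: Continuity in $\Xtr$.}
If $p>2$, choose $\theta\in(\frac{1+\kappa}p,\frac12)$ and combine Steps 2 and 3
with (T2).

Let $p=2$, so that $\kappa=0$ and $\Xtr=X_{\frac12,2}$. Spaces with $(S_2)$ are
isomorphic to Hilbert spaces \cite{LNVW}, so we may assume that $\s=\ell^2$. With
$M_k=\int_0^\cdot G_k\,dW_H$ we have
\[
V_k(t)=M_k(t)-2^k\int_0^te^{-2^k(t-s)}M_k(s)\,ds .
\]
Hence $V_k$ is continuous in $X_1$, and
$\sup_t\|V_k(t)\|_{X_j}\le2\sup_t\|M_k(t)\|_{X_j}$. By \eqref{eq:Ito},
\eqref{eq:type2} and \eqref{eq:Gnorm},
\[
\E\sup_t\|V(t)\|_{Y}^2\le\sum_{j=0}^1\sum_k2^{k(1-2j)}\,
\E\sup_t\|V_k(t)\|^2_{X_j}\lesssim\|G\|^2.\qedhere
\]
\end{proof}

It follows that regularity in time is automatic for It\^o processes.

\begin{corollary}\label{cor:time}
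Assume case {\rm(a)} or {\rm(b)}. Let $U\in\LL_T(X_1)$ satisfy $dU=f\,dt+g\,dW_H$
with $f\in\LL_T(X_0)$ and $g\in\LL_T(\g(H,Y))$. Then for all $\theta\in[0,\frac12)$
\[
\|U\|_{L^p(\Omega;\MM_\theta)}\le C_\theta\big(\|U\|_{\LL_T(X_1)}
+\|f\|_{\LL_T(X_0)}+\|g\|_{\LL_T(\g(H,Y))}\big).
\]
\end{corollary}

\begin{proof}
Take $V$ from Theorem \ref{thm:lift} with $\lambda=1$. Then $(U-V)'=f-f_g$. Apply
(T1) pathwise to $U-V$, and \eqref{eq:lifttime} to $V$.
\end{proof}

\subsection{The largest noise space}
Fix a unit vector $h\in H$ and let $\beta(t)=W_H(t)h$.

\begin{proposition}\label{prop:largest}
Let $E\embed X_0$ be a Banach space. Suppose that for every step function
$g:(0,T)\to E$ there is $f\in\LL_T(X_0)$ such that
$V=\int_0^\cdot f\,ds+\int_0^\cdot g\,d\beta$ satisfies
\[
\|V\|_{\LL_T(X_1)}+\|f\|_{\LL_T(X_0)}\le C\|g\|_{L^p(0,T,w;E)} .
\]
Then $E\embed\XR$. If $p=2$, then $E\embed X_{\frac12,2}$.
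\end{proposition}

\begin{proof}
Let $\|x\|_E\le1$ and $g\equiv x$. The norms of $V$ in $L^2((0,T)\times\Omega;X_1)$
and of $f$ in $L^2((0,T)\times\Omega;X_0)$ are bounded independently of $x$. Put
$\delta_k=2^{-k}$ and fix $k_0$ with $4\delta_{k_0}\le T$. For $k\ge k_0$ and
$t\in I:=(T/2,T)$ let
\[
\xi_k(t)=2^{k/2}\big(\beta(t-\delta_k)-\beta(t-2\delta_k)\big),\qquad
y_k=\frac2T\int_I2^{k/2}\,\E\big(\xi_k(t)V(t)\big)\,dt .
\]
Each $\xi_k(t)$ is the Wiener integral of the $L^2$-normalised indicator function
of an interval of length $\delta_k$. Wherever these intervals are placed, the
inner products of such functions are at most $2^{-|k-l|/2}$, so they form a Bessel
sequence with a universal bound. By (G1), (G2) and integration in $t$,
\[
\|(2^{-k/2}y_k)_{k\ge k_0}\|_{\Rad(X_1)}\lesssim1 .
\]
Next, $2^{k/2}\E(\xi_k(t)\beta(t))=1$, and $\E(\xi_k(t)f(s))=0$ for
$s<t-2\delta_k$. The substitution $t=s+r\delta_k$ gives
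\[
2^{k/2}(y_k-x)=\frac2T\int_0^2\!\int_0^T\one_I(s+r\delta_k)\,
\E\big(\xi_k(s+r\delta_k)f(s)\big)\,ds\,dr .
\]
The same argument, applied for fixed $(r,s)$, yields
$\|(2^{k/2}(y_k-x))_{k\ge k_0}\|_{\Rad(X_0)}\lesssim1$. In particular $y_k\to x$ in
$X_0$. Put $x_k=0$ for $k<k_0$, $x_{k_0}=y_{k_0}$ and $x_k=y_k-y_{k-1}$ for $k>k_0$.
Then $x=\sum_kx_k$, and the two estimates show that $\|x\|_{\XR}\lesssim1$.

Now let $p=2$, and take $g=\delta^{-1/2}\one_{(0,\delta)}x$ with $\delta<T/2$. Let
$\xi=\delta^{-1/2}\beta(\delta)$. For $t\ge\delta$,
\[
u(t):=\E(\xi V(t))=x+\int_0^t\E(\xi f(s))\,ds .
\]
On $(\delta,\delta+T/2)$ the norm of $u$ in $W^{1,2}(X_0)\cap L^2(X_1)$ is bounded
independently of $\delta$ and $x$. By (T1), $\|u(\delta)\|_{X_{1/2,2}}\lesssim1$.
Moreover $\|u(\delta)-x\|_{X_0}\lesssim\delta^{1/2}$. Letting $\delta\downarrow0$ and
applying Fatou's lemma to the $K$-functional, we get $\|x\|_{X_{1/2,2}}\lesssim1$.
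\end{proof}

\section{The main result}

We study \eqref{SE} under the following assumptions.

\medskip\noindent{\bf Hypothesis (H).}
\begin{enumerate}
\item[(HX)] The spaces $X_0$, $X_1$ and $Y$ are as in case (a) or (b) of Subsection
\ref{ss:interp}, and $E$ is a Banach space with $E\embed Y$.
\item[(HA)] The function $A:[0,T]\times\Omega\to\calL(X_1,X_0)$ is bounded, and $Ax$
is strongly progressively measurable for each $x\in X_1$.
\item[(HF)] The function $F:[0,T]\times\Omega\times X_1\to X_0$ satisfies
$F(\cdot,x)\in\LL_T(X_0)$ for each $x\in X_1$, and
\[
\|F(t,\omega,x)-F(t,\omega,y)\|_{X_0}\le L_F\|x-y\|_{X_1}+\tilde L_F\|x-y\|_{X_0}.
\]
\item[(HB)] The function $B:[0,T]\times\Omega\times X_1\to\g(H,E)$ satisfies
$B(\cdot,x)\in\LL_T(\g(H,E))$ for each $x\in X_1$, and
\[
\|B(t,\omega,x)-B(t,\omega,y)\|_{\g(H,E)}\le L_B\|x-y\|_{X_1}+\tilde L_B\|x-y\|_{X_0}.
\]
\item[(H$u_0$)] The initial value $u_0:\Omega\to\Xtr$ is strongly $\F_0$-measurable.
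\end{enumerate}

By Lemma \ref{lem:embed}, the choice $E=X_{\frac12}$ is allowed in case (b).
External forces are included in $F$ and $B$.

\begin{definition}
Let $\tau\le T$ be a stopping time. A strongly progressively measurable process $U$
is a \emph{strong solution} of \eqref{SE} on $[0,\tau]$ if, almost surely,
$U\in L^p(0,\tau,w;X_1)$ and for all $t\in[0,\tau]$
\[
U(t)+\int_0^tAU\,ds=u_0+\int_0^tF(\cdot,U)\,ds+\int_0^t\one_{[0,\tau]}B(\cdot,U)\,dW_H
\quad\text{in }X_0 .
\]
\end{definition}

Our condition on $A$ involves no stochastic integral.

\begin{definition}\label{def:MR}
We say that $A$ satisfies {\rm(MR)} if the problem $u'+Au=f$, $u(0)=0$, has the
following two properties.
\begin{enumerate}[\rm(1)]
\item For every $f\in\LL_T(X_0)$ it has a strong solution $u\in\LL_T(X_1)$ on $[0,T]$.
\item If $f=0$ and $\tau\le T$ is a stopping time, then every strong solution $u$ on
$[0,\tau]$ with $\one_{[0,\tau]}u\in\LL_T(X_1)$ vanishes on $[0,\tau]$.
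\end{enumerate}
\end{definition}

In this situation $f\mapsto u$ is bounded from $\LL_T(X_0)$ to $\LL_T(X_1)$, by the
closed graph theorem. We denote its norm by $K^*$.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} and {\rm(MR)}. Then the problem $dU+AU\,dt=g\,dW_H$, $U(0)=0$,
defines a bounded solution operator $g\mapsto U$ from $\LL_T(\g(H,E))$ to
$\LL_T(X_1)$. Let $K^\diamond$ be its norm. If
\begin{equation}\label{eq:small}
K^*L_F+K^\diamond L_B<1,
\end{equation}
then the following assertions hold for all $\theta\in[0,\frac12)$.
\begin{enumerate}[\rm(i)]
\item The problem \eqref{SE} has a strong solution $U$ on $[0,T]$, and almost surely
\[
U\in L^p(0,T,w;X_1)\cap H^{\theta,p}(0,T,w;X_{1-\theta})\cap C([0,T];\Xtr).
\]
Every strong solution on a stochastic interval $[0,\tau]$ agrees there with $U$.
\item If $u_0\in L^p(\Omega;\Xtr)$, then
\begin{align*}
\|U\|_{L^p(\Omega;\MM_\theta)}\le C\big(\|u_0\|_{L^p(\Omega;\Xtr)}
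&+\|F(\cdot,0)\|_{\LL_T(X_0)}\\
&+\|B(\cdot,0)\|_{\LL_T(\g(H,E))}\big).
\end{align*}
\item The solutions $U,\tilde U$ with initial values
$u_0,\tilde u_0\in L^p(\Omega;\Xtr)$ satisfy
\[
\|U-\tilde U\|_{L^p(\Omega;\MM_\theta)}\le C\|u_0-\tilde u_0\|_{L^p(\Omega;\Xtr)} .
\]
\end{enumerate}
The constants $C$ do not depend on the initial values.

Conversely, if {\rm(i)} and {\rm(ii)} hold whenever $u_0=0$, $B=0$ and $F$ does not
depend on $x$, then $A$ satisfies {\rm(MR)}.
\end{theorem}

\begin{proof}
The converse is immediate from Definition \ref{def:MR}. We prove the direct
assertions.

\smallskip
\emph{Step 1: The linear problem.}
Let $u_0\in L^p(\Omega;\Xtr)$ be $\F_0$-measurable, $f\in\LL_T(X_0)$ and
$g\in\LL_T(\g(H,E))$. By (T1) and the open mapping theorem there is an
$\F_0$-measurable
\[
v\in L^p\big(\Omega;W^{1,p}(0,T,w;X_0)\cap L^p(0,T,w;X_1)\big)
\]
with $v(0)=u_0$ and norm $\lesssim\|u_0\|_{L^p(\Omega;\Xtr)}$. Let $V$ and $f_g$ be
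given by Theorem \ref{thm:lift} with $\lambda=1$. By (MR) we can solve
\[
u'+Au=f-v'-Av-f_g-AV,\qquad u(0)=0 .
\]
Then $U=v+V+u$ solves
\begin{equation}\label{eq:lin}
dU+AU\,dt=f\,dt+g\,dW_H,\qquad U(0)=u_0,
\end{equation}
and $\|U\|_{\LL_T(X_1)}\lesssim\|u_0\|+\|f\|+\|g\|$. By part (2) of (MR) this is the
only solution in $\LL_T(X_1)$. In particular $K^\diamond<\infty$.

Denote the solution for $u_0=0$ by $\mathscr R(f,g)$. If $D$ solves \eqref{eq:lin}
on $[0,\tau]$ with $u_0=0$, and if $\one_{[0,\tau]}D\in\LL_T(X_1)$, then part (2) of
(MR) also gives
\begin{equation}\label{eq:causal}
D=\mathscr R(\one_{[0,\tau]}f,\one_{[0,\tau]}g)\quad\text{on }[0,\tau].
\end{equation}

\smallskip
\emph{Step 2: A contraction estimate.}
Let $\phi\in\LL_T(X_1)$, and suppose that, pointwise on $(0,T)\times\Omega$,
\begin{equation}\label{eq:dom}
\begin{aligned}
\|f\|_{X_0}&\le L_F\|\phi\|_{X_1}+\tilde L_F\|\phi\|_{X_0},\\
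\|g\|_{\g(H,E)}&\le L_B\|\phi\|_{X_1}+\tilde L_B\|\phi\|_{X_0}.
\end{aligned}
\end{equation}
For $j=0,1$, $t\ge0$ and a parameter $\mu>0$ put
\[
n_j(\phi;t)=\|\one_{[0,t\wedge T]}\phi\|_{\LL_T(X_j)},\qquad
\nu_j(\phi)=\Big(\int_0^\infty e^{-\mu t}n_j(\phi;t)^p\,dt\Big)^{1/p}.
\]
Then $\nu_j$ is an equivalent norm on $\LL_T(X_j)$. Fix $\varrho$ with
$K^*L_F+K^\diamond L_B<\varrho<1$ and let $D=\mathscr R(f,g)$. By
\eqref{eq:causal} with $\tau=t\wedge T$,
\[
n_1(D;t)\le\varrho\,n_1(\phi;t)+C_1n_0(\phi;t),\qquad
C_1=K^*\tilde L_F+K^\diamond\tilde L_B .
\]
In the identity $D(t)=\int_0^t(f-AD)\,ds+\int_0^tg\,dW_H$ we use this bound,
\eqref{eq:Ito}, \eqref{eq:type2} and the embedding $L^p(0,T,w)\embed L^2(0,T)$. We
find $\E\|D(t)\|_{X_0}^p\lesssim n_1(\phi;t)^p$, and hence
\[
n_0(D;t)^p\le C_2^p\int_0^tn_1(\phi;s)^p\,ds,
\]
with $C_2$ independent of $\mu$. Integration against $e^{-\mu t}$ gives
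\[
\nu_1(D)\le\varrho\,\nu_1(\phi)+C_1\nu_0(\phi),\qquad
\nu_0(D)\le C_2\mu^{-1/p}\nu_1(\phi).
\]
Let $\nnn\cdot\nnn=\nu_1+\varrho^{-1}C_1\nu_0$, and choose $\mu$ so large that
$\varrho':=\varrho+\varrho^{-1}C_1C_2\mu^{-1/p}<1$. We have shown that
\eqref{eq:dom} implies
\begin{equation}\label{eq:contr}
\nnn\mathscr R(f,g)\nnn\le\varrho'\,\nnn\phi\nnn .
\end{equation}

\smallskip
\emph{Step 3: Initial values in $L^p(\Omega;\Xtr)$.}
Let $U^0$ solve \eqref{eq:lin} with $f=0$ and $g=0$. By \eqref{eq:contr}, the map
\[
\Lambda(\phi)=U^0+\mathscr R\big(F(\cdot,\phi),B(\cdot,\phi)\big)
\]
is a strict contraction on $(\LL_T(X_1),\nnn\cdot\nnn)$. Its fixed point $U$ is a
strong solution, and
\[
(1-\varrho')\nnn U\nnn\le\nnn\Lambda(0)\nnn,\qquad
(1-\varrho')\nnn U-\tilde U\nnn\le\nnn U^0-\tilde U^0\nnn .
\]
With Step 1 this proves the estimates of (ii) and (iii) in $\LL_T(X_1)$. The
estimates in $L^p(\Omega;\MM_\theta)$ follow from Corollary \ref{cor:time}, applied
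to $U$ and to $U-\tilde U$.

\smallskip
\emph{Step 4: Uniqueness and general initial values.}
Let $U$ and $\tilde U$ be strong solutions on $[0,\tau]$ whose initial values agree
on a set $\Gamma\in\F_0$. Put $D=\one_\Gamma(U-\tilde U)$ and
\[
\tau_n=\tau\wedge\inf\{t\le\tau:\|D\|_{L^p(0,t,w;X_1)}\ge n\},\qquad
\phi=\one_{[0,\tau_n]}D .
\]
Then $\phi\in\LL_T(X_1)$. On $[0,\tau_n]$ the process $D$ solves \eqref{eq:lin} with
initial value zero and
\[
f=\one_\Gamma\one_{[0,\tau_n]}\big(F(\cdot,U)-F(\cdot,\tilde U)\big),\qquad
g=\one_\Gamma\one_{[0,\tau_n]}\big(B(\cdot,U)-B(\cdot,\tilde U)\big).
\]
These data satisfy \eqref{eq:dom}. By \eqref{eq:causal} and \eqref{eq:contr} we have
$\nnn\phi\nnn\le\varrho'\nnn\phi\nnn$, so $\phi=0$. Almost surely $\tau_n=\tau$ for
large $n$. Since the paths are continuous in $X_0$, it follows that $U=\tilde U$ on
$[0,\tau]$, almost surely on $\Gamma$.

The choice $\Gamma=\Omega$ gives uniqueness. For general $u_0$ let
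$\Gamma_n=\{\|u_0\|_{\Xtr}\le n\}$, and let $U_n$ be the solution from Step 3 with
initial value $\one_{\Gamma_n}u_0$. By the above, $U_n=U_m$ on $\Gamma_m$ for $m\le n$.
The process which equals $U_n$ on $\Gamma_n$ has the properties stated in (i).
\end{proof}

Recall that a closed, densely defined operator $A$ is \emph{$R$-sectorial of angle
less than $\frac12\pi$} if, for some $\vartheta<\frac12\pi$, the operators
$z(z-A)^{-1}$ with $z\ne0$ and $|\arg z|>\vartheta$ exist and form an $R$-bounded
family.

\begin{corollary}\label{cor:Rsect}
Assume {\rm(HX)} and let $A$ be a closed operator on $X_0$ with domain $X_1$. The
conclusions of Theorem \ref{thm:main} hold for $A$ if and only if $\lambda+A$ is
$R$-sectorial of angle less than $\frac12\pi$ for some $\lambda\in\R$.
\end{corollary}

\begin{proof}
By the theorems of Dore and Weis (see \cite{We} and \cite[Chapter 17]{HNVW3}), the
stated condition is equivalent to unweighted deterministic maximal $L^p$-regularity
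on one, and then on every, bounded interval. It implies the weighted estimate by
\cite{PS}. Then $u=S*f$, defined pathwise, verifies part (1) of (MR). Part (2) holds
for every semigroup generator.

Conversely, assume (MR). Given $f\in L^p(0,T/2;X_0)$, translate it to $(T/2,T)$ and
extend it by zero. The corresponding solution vanishes on $[0,T/2]$. Its
expectation, translated back, solves the problem with right-hand side $f$ in
$L^p(0,T/2;X_1)$. This solution is unique by part (2) of (MR). Hence $A$ has
unweighted maximal $L^p$-regularity on $(0,T/2)$.
\end{proof}

\begin{remark}\label{rem:main}\
\begin{enumerate}[(i)]
\item The first half of this proof also applies to $\F_0$-measurable operators which
are $R$-sectorial uniformly in $\omega$ and have uniformly equivalent graph norms.
Then $X_1$ is isomorphic to $X_0$, so $(S_p)$ is only a condition on $X_0$. On a UMD
space a bounded $H^\infty$-calculus implies $R$-sectoriality with the same angle.
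Thus \cite[Theorem 4.5]{NVW12b} corresponds to case (b) with $E=X_{\frac12}$ and
$\kappa=0$. For the same translate of $A$, our constants $K^*$ and $K^\diamond$ are at
most the half-line constants used there.
\item Suppose that $A$ is sectorial and invertible and has bounded imaginary powers
of angle less than $\frac12\pi$. Then (MR) holds by \cite{DV}, and
$X_{\frac12}=\Dom(A^{\frac12})$ by \cite[Theorem 1.15.3]{Tr}. So on spaces with $(S_p)$
the Dore--Venni theorem extends to equations with $\Dom(A^{\frac12})$-valued noise.
\item If the first assertion of Theorem \ref{thm:main} holds for some $A$ satisfying
(HA) and some Banach space $E\embed X_0$, then Proposition \ref{prop:largest} applies
with $f=-AU$. Hence the assumption $E\embed Y$ is necessary in case (b), and for $p=2$
also in case (a).
\end{enumerate}
\end{remark}

\section{Extensions of the main result}

\subsection{A linear term in the noise}
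Let $B_0:[0,T]\times\Omega\to\calL(X_1,\g(H,E))$ be bounded, with $B_0x$ strongly
progressively measurable for each $x\in X_1$. We do not assume that $B_0$ is small.
Consider
\begin{equation}\tag{SE$'$}\label{SE'}
dU+AU\,dt=F(t,U)\,dt+[B_0U+B(t,U)]\,dW_H,\qquad U(0)=u_0 .
\end{equation}
Let (MR)$'$ be the condition of Definition \ref{def:MR} for the problem
\[
du+Au\,dt=f\,dt+B_0u\,dW_H,\qquad u(0)=0,
\]
in which only the drift is forced.

\begin{theorem}\label{thm:B0}
Theorem \ref{thm:main} remains true for \eqref{SE'} if {\rm(MR)} is replaced by
{\rm(MR)$'$} and the term $B_0U\,dW_H$ is included in the linear problems which define
$K^*$ and $K^\diamond$.
\end{theorem}

\begin{proof}
Choose $\lambda$ in Theorem \ref{thm:lift} so large that
$\|B_0V\|\le\frac12\|g\|$ in $\LL_T(\g(H,Y))$ for all $g$. Let $u_0,f,g$ and $v$ be as in
Step 1 of the proof of Theorem \ref{thm:main}. Put $g_0=g+B_0v$. Recursively, let
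$V^{(n)}$ and $f_{g_n}$ be associated with $g_n$ by Theorem \ref{thm:lift}, and put
$g_{n+1}=B_0V^{(n)}$. The series $V=\sum_nV^{(n)}$ and $\bar f=\sum_nf_{g_n}$ converge
geometrically in $\LL_T(X_1)$ and $\LL_T(X_0)$, and
\[
d(v+V)=(v'+\bar f)\,dt+[g+B_0(v+V)]\,dW_H .
\]
Let $u$ be the solution provided by (MR)$'$ for the forcing term
$f-v'-\bar f-A(v+V)$. Then $U=v+V+u$ solves
$dU+AU\,dt=f\,dt+[B_0U+g]\,dW_H$ with $U(0)=u_0$. Uniqueness and \eqref{eq:causal}
follow from part (2) of (MR)$'$.

Steps 2--4 need only one change. The formula for $D(t)$ in Step 2 now contains
$\int_0^tB_0D\,dW_H$, whose norm in $L^p(\Omega;X_0)$ is $\lesssim n_1(D;t)$, like that of
$\int_0^tAD\,ds$.
\end{proof}

The theory in \cite{AV22} distinguishes the class $\mathcal{SMR}_{p,\kappa}(T)$ of
pairs $(A,B_0)$ with an estimate in $\LL_T(X_1)$ from the class
$\mathcal{SMR}^\bullet_{p,\kappa}(T)$, for which the optimal regularity in time is
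required as well. On spaces with $(S_p)$ the two classes coincide by Corollary
\ref{cor:time}, and by Theorem \ref{thm:B0} membership can be tested with $g=0$.

\subsection{The convolution estimate}
We now characterise \eqref{eq:SMR}. Here $\kappa=0$.

\begin{theorem}\label{thm:char}
Let $p\in[2,\infty)$, let $X$ be a UMD space with type $2$ and property $(S_p)$, and let
$-A$ generate a bounded analytic $C_0$-semigroup $S$ on $X$. The following assertions
are equivalent.
\begin{enumerate}[\rm(1)]
\item For all $G\in\LL(\g(H,X))$ the process $S\diamond G$ takes values in
$\Dom(A^{\frac12})$ almost everywhere, and
\[
\|A^{\frac12}(S\diamond G)\|_{\LL(X)}\le C\|G\|_{\LL(\g(H,X))}.
\]
\item For all $x\in X$,
\[
\|t\mapsto A^{\frac12}S(t)x\|_{\g(\R_+;X)}\le C\|x\| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K(u)=A^{\frac12}S(u)$.

(1)$\Rightarrow$(2): We recall the argument of \cite[Lemma 4.2]{AV20}. Take
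$G=\one_{(0,2r)}h\otimes x$ with $\|h\|=1$ and $x\in\Dom(A)$. For $t\in(r,2r)$ we have
$\|Kx\|_{\g(0,r;X)}\lesssim\|K\diamond G(t)\|_{L^p(\Omega;X)}$. Integration in $t$ gives
$\|Kx\|_{\g(0,r;X)}\lesssim\|x\|$, uniformly in $r$. Since $X$ does not contain $c_0$,
(2) follows from the Fatou lemma for $\g$-norms and the density of $\Dom(A)$.

(2)$\Rightarrow$(1): We proceed in three steps.

\smallskip
\emph{Step 1: Square functions of higher order.}
We claim that
\begin{equation}\label{eq:higher}
\|u\mapsto u^mK^{(m)}(u)x\|_{\g(\R_+;X)}\lesssim\|x\|,\qquad m=0,1,2 .
\end{equation}
The usual comparison of square functions \cite{LM04} assumes $R$-sectoriality, so we
iterate (2) instead. By (2), $x\mapsto Kx$ is bounded from $X$ to $\g(\R_+;X)$. By the
ideal property and \eqref{eq:type2}, composition with this operator maps
$\g(\R_+^n;X)$ boundedly into $\g(\R_+^{n+1};X)$. By induction, the function
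\[
(u_1,\dots,u_n)\mapsto K(u_n)\cdots K(u_1)x=A^{\frac n2}S(|u|)x,\qquad
|u|=u_1+\dots+u_n,
\]
has norm at most $C_n\|x\|$ in $\g(\R_+^n;X)$. The map which sends $\psi$ to
$\sqrt{(n-1)!}\,|u|^{-(n-1)/2}\psi(|u|)$ is an isometry from $L^2(\R_+)$ into
$L^2(\R^n_+)$. Composing with it we find
\[
\|r\mapsto r^{\frac{n-1}2}A^{\frac n2}S(r)x\|_{\g(\R_+;X)}\le\sqrt{(n-1)!}\,C_n\|x\| .
\]
For $n=2m+1$ this is \eqref{eq:higher}.

\smallskip
\emph{Step 2: Expansion of the kernel.}
Choose $0\le\chi\in C^\infty_{\rm c}(\frac12,2)$ with $\sum_{k\in\Z}\chi(2^ku)=1$ for
$u>0$. For fixed $k$ the functions
\[
e_{k,n}(u)=\sqrt{2/\pi}\;2^{k/2}\sin(n2^ku)\one_{(0,\pi)}(2^ku),\qquad n\ge1,
\]
form an orthonormal basis of $L^2(0,\pi2^{-k})$. Hence
\[
\chi(2^ku)K(u)=\sum_{n\ge1}e_{k,n}(u)T_{k,n},\qquad
T_{k,n}=\int_0^\infty\chi(2^ku)K(u)e_{k,n}(u)\,du .
\]
Two integrations by parts give
\[
T_{k,n}x=\frac1{n^2}\sum_{m=0}^2\int_0^\infty\rho_{k,n,m}(u)\,u^mK^{(m)}(u)x\,du,
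\]
where
\[
\rho_{k,n,m}(u)=-\tbinom2m(2^ku)^{-m}\chi^{(2-m)}(2^ku)\,e_{k,n}(u).
\]
We have $|\rho_{k,n,m}(u)|\lesssim2^{k/2}\one_{(1/2,2)}(2^ku)$. So $(\rho_{k,n,m})_k$ is a
Bessel sequence with a bound independent of $n$ and $m$. By (G1) and
\eqref{eq:higher},
\begin{equation}\label{eq:Tkn}
\|(T_{k,n}x)_k\|_{\Rad(X)}\lesssim n^{-2}\|x\| .
\end{equation}
In particular the above expansion converges uniformly in operator norm. Applying
\eqref{eq:Tkn} to Gaussian sums and using Fubini's theorem, we also get
$\|(T_{k,n}R)_k\|_{\Rad(\g(H,X))}\lesssim n^{-2}\|R\|_{\g(H,X)}$.

\smallskip
\emph{Step 3: Conclusion.}
Let $G$ be an adapted finite rank step process with range in $\Dom(A)$, and put
$K_N(u)=\sum_{|k|\le N}\chi(2^ku)K(u)$. Up to an absolute factor, the kernels
$(e_{k,n})_k$ satisfy the assumption of Lemma \ref{lem:key} with $\eta=\frac12$.
Therefore
\[
\|K_N\diamond G\|_{\LL(X)}\le\sum_{n\ge1}\Big\|\sum_{|k|\le N}e_{k,n}\diamond(T_{k,n}G)
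\Big\|_{\LL(X)}\lesssim\sum_{n\ge1}\frac1{n^2}\|G\|_{\LL(\g(H,X))}.
\]
For each $t$ we have $K_N\diamond G(t)\to K\diamond G(t)$ in $L^p(\Omega;X)$, by
\eqref{eq:Ito}, \eqref{eq:type2} and dominated convergence. Fatou's lemma gives (1) for
such $G$. The general case follows by density, since $A^{\frac12}$ is closed.
\end{proof}

\section{Examples}

In the first two examples $q\in(2,\infty)$, the circle $\T$ carries normalised
Lebesgue measure, and $e_n(t)=e^{int}$.

\subsection{A domain which carries no $H^\infty$-calculus}
We use a vector-valued form of a well-known multiplier (cf.\ \cite{La}). Let $X_0$
consist of the functions in $L^q(\T^2)$ of the form $\sum_{n\ge0}e_n\otimes x_n$ with
$x_n\in L^q(\T)$, and let
\[
A\sum_{n\ge0}e_n\otimes x_n=\sum_{n\ge0}2^ne_n\otimes x_n
\]
on its maximal domain $X_1$. Sequences of bounded variation are Fourier multipliers
on $L^q(\T)$, so $A$ is sectorial of angle $0$ and invertible. The operators $A^{is}$
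are rotations in the first variable. By Remark \ref{rem:main}(ii), Theorem
\ref{thm:main} applies for all $p>2$ with $E=X_{\frac12}=\Dom(A^{\frac12})$, and also
with $E=\XR$.

Let $x=\sum_{n<N}2^{-n/2}e_n\otimes\one$. This decomposition shows that
$\|x\|_{\XR}\lesssim N^{1/2}$, whereas
$\|x\|_{X_{1/2}}\eqsim\|\sum_{n<N}e_n\|_q\eqsim N^{1-1/q}$. So $\XR$ is strictly larger
than $X_{\frac12}$. If some invertible operator with domain $X_1$ had a bounded
$H^\infty$-calculus, both spaces would equal the domain of its square root
\cite[Section 7]{KKW}. Hence there is no such operator, and the reference operator in
\cite{PV} cannot be obtained from a functional calculus.

Next let $x=\sum_{n<N}2^{-n/2}e_n\otimes x_n$, where the $x_n$ are disjointly supported
unit vectors. Then $\|A^{\frac12}x\|=N^{1/q}$. For $j=0,1$, taking coefficients maps
$X_j$ into $\ell^\infty(L^q)$ with weight $2^{nj}$. By real interpolation it maps
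$X_{\frac12,2}$ into $\ell^2(L^q)$ with weight $2^{n/2}$, so
$\|x\|_{X_{1/2,2}}\gtrsim N^{1/2}$. Thus $X_{\frac12}\not\subseteq X_{\frac12,2}$, and the
example is not covered by case (a) either.

\subsection{Stochastic without deterministic maximal regularity}

\begin{proposition}\label{prop:counter}
For every $q\in(2,\infty)$ there is an invertible sectorial operator of angle $0$ on
$\ell^q$ which satisfies \eqref{eq:SMR} for all $p\in(2,\infty)$, but does not have
deterministic maximal regularity on any interval.
\end{proposition}

\begin{proof}
As in the counterexamples of Kalton and Lancien \cite{KL} and Fackler \cite{Fa}, we
use multipliers for a perturbed Schauder decomposition. Fix $n\ge1$, let $N$ be large
depending on $n$, and put $M=2nN$. All implicit constants below depend only on $q$.

\smallskip
\emph{Step 1: Construction.}
Let $\mathscr P_M$ be the span of $e_1,\dots,e_M$ in $L^q(\T)$, and let
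$X^{(n)}=\mathscr P_M\oplus_q\ell^q_M$. For $1\le k\le n$ put
\[
P_k=\{(2k-2)N+1,\dots,(2k-1)N\},\qquad Q_k=P_k+N,
\]
\[
\ell_k(y)=N^{-1/q'}\sum_{m\in P_k}y_m,\qquad v_k=c_N^{-1}\sum_{m\in Q_k}e_m,
\]
where $c_N=\|\sum_{m=1}^Ne_m\|_q\eqsim N^{1/q'}$. The functionals $\ell_k$ on $\ell^q_M$
and the vectors $v_k$ have norm one. Define $Ly=\sum_k\ell_k(y)v_k$ and
$\Theta(x,y)=(x+Ly,y)$.

A sequence $a=(a_m)_{m=1}^M$ acts on $\mathscr P_M$ as a Fourier multiplier and on
$\ell_M^q$ coordinatewise. Consider the algebra homomorphism $\pi(a)=\Theta^{-1}a\Theta$.
Explicitly,
\begin{equation}\label{eq:pi}
\pi(a)(x,y)=\Big(ax+\sum_{k=1}^n\big[\ell_k(y)\,av_k-\ell_k(ay)\,v_k\big],\ ay\Big).
\end{equation}
Let $\pi_m=\pi(\one_{\{m\}})$, $A_n=\sum_m2^m\pi_m$ and $S_n(t)=e^{-tA_n}$.

\smallskip
\emph{Step 2: Sectoriality.}
The $k$-th bracket in \eqref{eq:pi} vanishes if $a$ is constant on $P_k\cup Q_k$. For
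$a=\one_{\{1,\dots,m\}}$ at most one bracket remains. By the theorem of M.~Riesz the
projections $\pi_1+\dots+\pi_m$ are therefore uniformly bounded. Summation by parts
gives
\[
\|\pi(a)\|\lesssim\|a\|_\infty+\sum_m|a_{m+1}-a_m| .
\]
Hence the $A_n$ are invertible and sectorial of angle $0$, with bounds independent of
$n$ and $N$.

\smallskip
\emph{Step 3: The square function estimate.}
For $z=(x,y)$ we have $A_n^{1/2}S_n(t)z=\sum_m2^{m/2}e^{-2^mt}\pi_mz$. The scalar functions
in this sum have inner products at most $2^{-|m-l|/2}$ in $L^2(\R_+)$. With
$(\delta_m)$ the unit vectors of $\ell^q_M$,
\[
\pi_mz=\big(\widehat x(m)e_m+\widehat{Ly}(m)e_m-y_mL\delta_m,\ y_m\delta_m\big),
\qquad\|L\delta_m\|_q\le N^{-1/q'} .
\]
By (G1) and type $2$ of $L^q(\T)$,
\begin{align*}
\|A_n^{\frac12}S_n(\cdot)z\|_{\g(\R_+;X^{(n)})}
&\lesssim\|x\|_2+\|Ly\|_2+N^{-1/q'}\|y\|_2+\|y\|_q\\
&\lesssim\|x\|_q+\big(nN^{\frac1q-\frac12}+n^{\frac12}N^{-\frac12}+1\big)\|y\|_q .
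\end{align*}
Choose $N$ so large that $nN^{\frac1q-\frac12}\le1$ and $c_N\ge n$. Then the right-hand
side is $\lesssim\|z\|$.

\smallskip
\emph{Step 4: Failure of $R$-boundedness.}
Let $t_k=2^{-(2k-1)N}$ and $z_k=(0,N^{-1/q}\one_{P_k})$, so that
$\|(z_k)_{k=1}^n\|_{\Rad}=n^{1/q}$. By \eqref{eq:pi}, the first component of $S_n(t_k)z_k$
equals $\tilde v_k-\alpha v_k$, where
\[
\alpha=\frac1N\sum_{j=0}^{N-1}e^{-2^{-j}}\ge\frac1e,\qquad
\|\tilde v_k\|_q\le c_N^{-1}\sum_{j\ge1}e^{-2^j}\le\frac1n .
\]
The modulus $|v_k|$ does not depend on $k$. By Khintchine's inequality,
$\|(v_k)\|_{\Rad}\eqsim\|(\sum_k|v_k|^2)^{1/2}\|_q=n^{1/2}$. So the $R$-bound of
$\{S_n(t):0<t\le1\}$ is at least $(cn^{1/2}-1)n^{-1/q}$ for some $c>0$. This tends to
infinity with $n$.

\smallskip
\emph{Step 5: The direct sum.}
By the Marcinkiewicz--Zygmund inequalities, $\mathscr P_M$ is isomorphic to $\ell^q_M$
uniformly in $M$. So the $\ell^q$-sum $X$ of the spaces $X^{(n)}$ is isomorphic to
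$\ell^q$. By Step 2, $A=\bigoplus_nA_n$ is invertible and sectorial of angle $0$ on $X$.
By the Kahane--Khintchine inequalities, $\g(\R_+;X)$ is the $\ell^q$-sum of the spaces
$\g(\R_+;X^{(n)})$, with equivalent norms. Step 3 and Theorem \ref{thm:char} now give
\eqref{eq:SMR} for all $p>2$. Deterministic maximal regularity would imply that
$\{S(t):0<t\le1\}$ is $R$-bounded \cite{We}, contradicting Step 4.
\end{proof}

\subsection{The smallness condition}\label{ss:small}
Let $a,b\in(0,1)$ with $a+b>1$, and let $\varepsilon\in(0,1)$. We construct an example
in Hilbert spaces, with $p=2$ and $H=\R$, in which (H) and (MR) hold,
\[
K^*L_F\le(1+2\varepsilon)a,\qquad K^\diamond L_B\le(1+2\varepsilon)b,
\]
and assertion (iii) of Theorem \ref{thm:main} fails.

Let $N\ge1$. For $u=(x,y)\in\C^2$ define
\begin{gather*}
|u|_0^2=\varepsilon^{-2}|x|^2+N^{-2}|y|^2,\qquad
|u|_1^2=|x+y|^2+\varepsilon^2|y|^2,\\
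|u|_E^2=\tfrac12|x|^2+\varepsilon^{-2}|y|^2,\\
\mathsf Au=(x,Ny),\qquad\mathsf Fu=(0,aN(x+y)),\qquad\mathsf Bu=(\sqrt2\,b(x+y),0).
\end{gather*}
Then $|\mathsf Fu|_0\le a|u|_1$ and $|\mathsf Bu|_E\le b|u|_1$. Note that
$|u|_1\le|x|+(1+\varepsilon)|y|$. Young's inequality and the It\^o isometry, applied to
each coordinate, show that the constants $K^*$ and $K^\diamond$ of $\mathsf A$ on $\R_+$
are at most $1+2\varepsilon$.

Let $u=(x,y)$ solve $du+\mathsf Au\,dt=\mathsf Fu\,dt+\mathsf Bu\,d\beta$ with
$u(0)=(1,0)$. Then $z=x+y$ satisfies $z=\psi+\sqrt2\,b\,\psi\diamond z$, where
\[
\psi(t)=e^{-t}+aN\int_0^te^{-N(1-a)(t-s)}e^{-s}\,ds .
\]
Hence $m(t)=\E|z(t)|^2$ satisfies $m=\psi^2+2b^2\psi^2*m$. As $N\to\infty$ we have
$\psi(t)\to e^{-t}/(1-a)$ for $t>0$. Since $b>1-a$, Fatou's lemma allows us to fix $N$
such that $2b^2\int_0^\infty\psi^2\,dt>1$. The equation for $m$ then forces
$\int_0^\infty m\,dt=\infty$.

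Let $X_0$, $X_1$ and $E$ be the $\ell^2$-sums over $j\ge1$ of copies of $\C^2$ with the
norms $|\cdot|_0$, $j|\cdot|_1$ and $j^{1/2}|\cdot|_E$. Then $E=X_{\frac12}=X_{\frac12,2}$
with equivalent norms. Let $A$, $F$ and $B$ act on the $j$-th copy as $j\mathsf A$,
$j\mathsf F$ and $j^{1/2}\mathsf B$. By scaling, $K^*,K^\diamond\le1+2\varepsilon$, and we
may take $L_F=a$ and $L_B=b$. If $u_0$ is the vector $(1,0)$ in the $j$-th copy, then
$\|u_0\|^2_{\Xtr}\eqsim j$, whereas by Brownian scaling
\[
\|U\|^2_{\LL_T(X_1)}\ge j^2\int_0^Tm(jt)\,dt=j\int_0^{jT}m(t)\,dt .
\]
Letting $j\to\infty$, we see that (iii) fails with $\tilde u_0=0$.

\subsection{Discussion}
For particular operators and norms, variational methods allow larger Lipschitz
constants than \eqref{eq:small}. The last example shows that no such improvement is
possible in terms of $K^*L_F$ and $K^\diamond L_B$ alone.

On a Hilbert space every negative generator of a bounded analytic semigroup has
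deterministic maximal regularity, but the square function estimate of Theorem
\ref{thm:char} may fail (see \cite{LM03}). Together with Proposition
\ref{prop:counter} this shows that neither of \eqref{eq:SMR} and deterministic maximal
regularity implies the other. For \eqref{SE} with noise in $X_{\frac12}$, Theorem
\ref{thm:main} shows that only the deterministic property is needed.

\end{document}
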